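# Poset cohomology operads are Koszul duals of topological operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delcroix-Oger and Dupont showed that the cohomology of an operadic poset species $P$ carries an operad, a left module and a right module. We construct a simplicial operad $\mathcal O_P$ and two modules whose bar constructions have the equivariant homotopy types of the relative order complexes of $P$. This lifts all three structures to strict ones on cochain complexes over any ring, and in spectra. Conversely, every set operad that is finite in each arity is equivalent to some $\mathcal O_P$. We deduce that a binary quadratic Koszul operad arises from an operadic poset species exactly when its Koszul dual is the linearization of a set operad.

## 1. Introduction

For a finite poset $J$, let $\check X(J)$ be the order complex $|J|$ with the chains containing no minimal element collapsed to a base point. Define $\hat X(J)$ in the same way with maximal elements, and $X(J)$ by collapsing both subcomplexes. Their reduced cohomologies over a commutative ring $\Bbbk$ are denoted $\check h^\bullet(J)$, $\hat h^\bullet(J)$ and $h^\bullet(J)$.

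### Known results

The main theorem of Delcroix-Oger and Dupont [DD, Theorems 2.8, 2.12, 2.13] is the following.

> If $P$ is an operadic poset species, then $h^\bullet(P)$ is a graded operad, $\check h^\bullet(P)$ is a left module over it, and $\hat h^\bullet(P)$ is a right module over it, functorially in $P$.

The operad receives a map $a^*$ from the desuspended Lie operad $\Lambda^{-1}\mathrm{Lie}$. The construction does not give an operad on cochains [DD, Remark 2.9]. That remark announces strict models based on building sets, for use in a sequel on hypertrees.

More is known for special families.

- For partition lattices, Fresse [Fr] identified the cochains, up to quasi-isomorphism, with the cobar construction of the commutative cooperad. Salvatore [Sa] and Ching [Ch] showed that the bar construction of a topological operad is a cooperad. For partition lattices this yields the spectral Lie operad.
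- Vallette [Va] extended Fresse's result to partitions decorated by a set operad $Q$. He assumes that $Q$ is *right-basic*: the maps $b\mapsto b\circ(c_1,\dots,c_r)$ are injective. The *left-basic* case, where $(c_i)\mapsto b\circ(c_i)$ is injective, and the modules are treated in [DD].
- Laubie computed several of the modules [La1], and identified the operad of noncrossing 2-partitions with the brace operad [La2].

In general $h^\bullet(P)$ is not the quadratic dual of an operad. For example, the non-singleton boolean posets give the metabelian Lie operad, which is not quadratic [DD, Theorem 5.4]. To my knowledge, no strict model or Koszul duality statement was known for general $P$.

### New results

Throughout, finite sets are nonempty and operads are reduced: they have no arity zero and only the unit in arity one. Degrees are cohomological. We write $I$ for the unit species, $B(-,-,-)$ for the two-sided bar construction in pointed spaces, $\Omega$ for the algebraic cobar construction, and $C^\bullet$ for normalized cochains.

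**Theorem A.** *Let $P$ be an operadic poset species. There are a simplicial operad $\mathcal O_P$, a left module $L_P$ and a right module $R_P$, functorial in $P$ and finite in each arity, with the following properties.*

1. *There are natural zigzags of $\mathfrak S_S$-equivariant homotopy equivalences*
$$X(P(S))\simeq B(I,\mathcal O_P,I)(S),$$
$$\check X(P(S))\simeq B(I,\mathcal O_P,L_P)(S),\qquad \hat X(P(S))\simeq B(R_P,\mathcal O_P,I)(S).$$
2. *The cooperad and comodule structures of these bar constructions induce on cohomology exactly the operad and modules of [DD].*
3. *Over any ring $\Bbbk$, the operad $h^\bullet(P)$ is the cohomology of the strict dg operad $\mathcal A_P=\Omega\, C^\bullet(\mathcal O_P)$. The modules $\check h^\bullet(P)$ and $\hat h^\bullet(P)$ are the cohomologies of strict dg modules over $\mathcal A_P$. All three dg objects are quasi-free and of finite rank in each arity. The map $a^*$ lifts to a dg operad map $\Lambda^{-1}L_\infty\to\mathcal A_P$.*
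4. *The operad and modules of [DD] are also the homology of an operad in spectra and two modules over it. This operad receives a map from the spectral Lie operad.*

Thus every operadic poset species is an instance of Koszul duality, once the dual operad is allowed to be non-discrete. The lift is a strictly finer invariant than the structures of [DD] (Proposition 8.1).

The next theorem removes the injectivity hypotheses from the realization results of [Va] and [DD].

**Theorem B.** *For every set operad $Q$ that is finite in each arity, there are an operadic poset species $P_Q$ and a weak equivalence of operads $\mathcal O_{P_Q}\to Q$. In particular $h^\bullet(P_Q)\cong H^\bullet\Omega(\Bbbk Q^\vee)$ as graded operads.*

**Theorem C.** *Let $\Bbbk$ be a field of characteristic zero.*

1. *Suppose that $h^i(P(n))=0$ whenever $i\ne n-1$. Then $\mathcal A_P$ is formal, and the bar homology of $h^\bullet(P)$ is the cooperad $H^\bullet(\mathcal O_P;\Bbbk)$. The operad $\Lambda h^\bullet(P)$ is binary quadratic and Koszul if and only if $H^j(\mathcal O_P;\Bbbk)=0$ for all $j>0$. Its Koszul dual is then $\Bbbk[\pi_0\mathcal O_P]$.*
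2. *Let $\mathcal R$ be a finitely generated binary quadratic Koszul operad in vector spaces. Then $\mathcal R\cong\Lambda h^\bullet(P)$ for some operadic poset species $P$ if and only if $\mathcal R^!$ is the linearization of a set operad.*

For instance, the Lie-admissible operad occurs and the Poisson operad does not.

**Sources of the method.** The flags used to define $\mathcal O_P$ come from the resolution of a category due to Boardman–Vogt and Cordier [BV, Co]. For categories, their combinatorics and degreewise freeness appear in [DS, Ri]. The cuts in Section 5 are in the spirit of Leinster's homotopy monoids [Le]. The ungrafting of trees is due to Salvatore and Ching.

## 2. Operadic poset species

Let $\Pi(S)$ be the poset of partitions of $S$. Its least element $\hat0$ has one block, and its greatest element $\hat1$ is discrete. We identify the set $\hat1$ with $S$. For $\pi\le\pi'$ and $T\in\pi$, let $\pi'|_T$ be the set of blocks of $\pi'$ inside $T$. These sets form a partition $\pi/\pi'$ of $\pi'$, whose blocks we identify with those of $\pi$.

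The composition of species is $(F\circ G)(S)=\coprod_\pi F(\pi)\times\prod_{T\in\pi}G(T)$. An element of an iterated composition is written $(w_1|\cdots|w_m)$. Each *layer* $w_i$ is a family indexed by the blocks of a partition. A dot denotes operadic composition of layers, or a module action.

An *operadic poset species* [DD, Definition 2.3] is a species $P$ of finite posets with a morphism $a:P\to\Pi$ and equivariant, weakly monotone maps
$$\varphi_x:P(S)_{\le x}\to P(a(x)),\qquad \psi_{x,T}:P(S)_{\ge x}\to P(T)\quad(T\in a(x)).$$
They satisfy the following axioms.

- **(P1)** $x$ is minimal if and only if $a(x)=\hat0$, and maximal if and only if $a(x)=\hat1$.
- **(P2)** $a(\varphi_xy)=a(y)/a(x)$ and $a(\psi_{x,T}y)=a(y)|_T$.
- **(P3)** $P$ is a point in arity one. If $x$ is maximal, $\varphi_x$ is the inclusion. If $x$ is minimal, $\psi_{x,S}$ is the inclusion.
- **(P4)** For $x\le y$, $T\in a(x)$ and $T'\in a(y)|_T$,
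$$\varphi_x=\varphi_{\varphi_yx}\,\varphi_y,\qquad \psi_{y,T'}=\psi_{\psi_{x,T}y,\,T'}\,\psi_{x,T},\qquad \psi_{\varphi_yx,\,T}\,\varphi_y=\varphi_{\psi_{x,T}y}\,\psi_{x,T}$$
on $P(S)_{\le x}$, $P(S)_{\ge y}$ and $[x,y]$ respectively.

The last two sentences of (P3) are implicit in [DD]. They hold in all the examples there, and without them $h^\bullet(P)$ need not be unital.

We recall the structure maps of [DD] for $\pi\in\Pi(S)$. Take a cocycle $\alpha$ on $P(\pi)$ and classes $\beta_T$ on the $P(T)$, of the appropriate types. Let the cocycle $\beta$ represent the cross product of the $\beta_T$ on $\prod_TP(T)$, and put $\psi_x=(\psi_{x,T})_T$. The composite is the class of
$$(x_0<\dots<x_m)\longmapsto\sum_{p:\;a(x_p)=\pi}\alpha\big(\varphi_{x_p}(x_0,\dots,x_p)\big)\;\beta\big(\psi_{x_p}(x_p,\dots,x_m)\big).\tag{1}$$
Cochains vanish on chains with a repeated element.

Write $\xi_{x,y,T}:[x,y]\to P(a(y)|_T)$ for the map in the third identity of (P4). We also allow formal endpoints $\bot$ and $\top$, with $a(\bot)=\hat0$ and $a(\top)=\hat1$. We set
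$$[\bot,y]=P(S)_{\le y},\quad \xi_{\bot,y,S}=\varphi_y,\qquad [x,\top]=P(S)_{\ge x},\quad\xi_{x,\top,T}=\psi_{x,T}.$$
All maps are understood to fix the symbols $\bot,\top$.

**Lemma 2.1.**

(a) *Let $x\le x'\le y'\le y$, $T\in a(x)$, $T'\in a(x')|_T$ and $\theta=\xi_{x,y,T}$. Then $\xi_{\theta x',\theta y',T'}\circ\theta=\xi_{x',y',T'}$ on $[x',y']$.*

(b) *Let $z\le z'$ in $P(S)$ with $a(z)=a(z')$. Then $\varphi_{z'}$ is constant on $[z,z']$ and equals $\varphi_z$ on $P(S)_{\le z}$. Likewise $\psi_z$ is constant on $[z,z']$ and equals $\psi_{z'}$ on $P(S)_{\ge z'}$.*

*Proof.* (a) For $\theta=\varphi_y$, write both maps $\xi$ in the form $\psi\varphi$ and use the first identity of (P4). For $\theta=\psi_{x,T}$, write them in the form $\varphi\psi$ and use the second. A general $\theta$ is a composite of maps of these two kinds.

(b) By (P1) and (P2), $\varphi_{z'}$ sends $[z,z']$ to maximal elements. These lie below $\varphi_{z'}z'$, so they equal it. The first identity of (P4) and (P3) now give $\varphi_z=\varphi_{z'}$ on $P(S)_{\le z}$. The argument for $\psi$ is symmetric. ∎

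## 3. The operad $\mathcal O_P$ and its modules

A *$k$-flag* in $P(S)$ is a sequence $U=(U_0\subseteq\dots\subseteq U_k)$ of nonempty chains. Flags form a simplicial set, the nerve of the poset of chains. For $x\le y$ in $U_0\cup\{\bot,\top\}$, not both formal, define the *pieces*
$$U[x,y]_T=\big(\xi_{x,y,T}(U_j\cap[x,y])\big)_{0\le j\le k}\qquad(T\in a(x)).$$
Write $U[x,y]$ for the family of these flags.

A monotone map $\theta$ on a chain $K$ containing $x',y'$ satisfies $\theta(K)\cap[\theta x',\theta y']=\theta(K\cap[x',y'])$. So Lemma 2.1(a) says that a piece of a piece is a piece:
$$\big(U[x,y]_T\big)[\theta x',\theta y']_{T'}=U[x',y']_{T'}.\tag{2}$$

**Definition.** In simplicial degree $k$, the operad $\mathcal O=\mathcal O_P$, the left module $L=L_P$ and the right module $R=R_P$ are generated by the following species:

- $o(U)\in\mathcal O_k(S)$, for $k$-flags with $U_0$ containing a minimal and a maximal element of $P(S)$;
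- $l(U)\in L_k(S)$, for $k$-flags with $U_0$ containing a minimal element of $P(S)$;
- $r(U)\in R_k(S)$, for $k$-flags with $U_0$ containing a maximal element of $P(S)$.

The relations are $o(U)=1$ in arity one and, for every $z\in U_0$,
$$\begin{aligned}o(U)&=o(U[\bot,z])\cdot o(U[z,\top]),\\ l(U)&=o(U[\bot,z])\cdot l(U[z,\top]),\\ r(U)&=r(U[\bot,z])\cdot o(U[z,\top]).\end{aligned}\tag{3}$$

The right sides are defined, by (P1) and (P2). A simplicial operator can only enlarge $U_0$, and it commutes with taking pieces. So we obtain a simplicial operad and simplicial modules.

Morphisms of operadic poset species commute with taking pieces, so the construction is functorial. In each arity, each of $\mathcal O,L,R$ is a quotient of a finite union of finite products of nerves of finite posets. It is therefore a finite simplicial set.

Applying (3) to a piece and using (2), we get, for $x\le z\le y$ in $U_0$,
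$$\begin{aligned}o(U[x,y])&=o(U[x,z])\cdot o(U[z,y]),\\ l(U[x,\top])&=o(U[x,z])\cdot l(U[z,\top]),\\ r(U[\bot,y])&=r(U[\bot,z])\cdot o(U[z,y]).\end{aligned}\tag{4}$$

Call $o(U)$ *elementary* if $|U_0|=2$. This forces its arity to be at least two. Call $l(U)$ or $r(U)$ *elementary* if $|U_0|=1$.

**Lemma 3.1.** *The operad $\mathcal O_k$ and the $\mathcal O_k$-modules $L_k$ and $R_k$ are free on their elementary generators.*

*Proof.* Let $U_0=\{z_0<\dots<z_m\}$ and $\lambda_i=o(U[z_{i-1},z_i])$. Each component of $\lambda_i$ is elementary or has arity one. By (4) and (P3), whenever the left side is defined,
$$\begin{aligned}o(U)&=\lambda_1\cdots\lambda_m,\\ l(U)&=\lambda_1\cdots\lambda_m\cdot l(U[z_m,\top]),\\ r(U)&=r(U[\bot,z_0])\cdot\lambda_1\cdots\lambda_m.\end{aligned}\tag{5}$$
The additional factors in the last two lines are elementary. So the elementary generators generate.

Now read the right sides of (5) in the free operad and the free modules on the elementary generators. We check that this assignment respects (3) at $z=z_p$.

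By (2), the expression (5) for $U[\bot,z]$ consists of the factors of the expression for $U$ that precede $z_p$. The only change is that $\lambda_i$ is omitted when $\varphi_zz_{i-1}=\varphi_zz_i$. In that case $a(z_{i-1})=a(z_i)$, so $\lambda_i$ consists of units.

Likewise, the expression for $U[z,\top]_T$ consists of the components inside $T$ of the factors that follow $z_p$. The $i$-th is omitted when $\psi_{z,T}z_{i-1}=\psi_{z,T}z_i$, and in that case its components inside $T$ are units.

So (3) holds in the free objects, and (5) defines morphisms from $\mathcal O_k,L_k,R_k$ to them. These fix the elementary generators, so they are inverse to the evident maps. ∎

In particular $\mathcal O$, $L$ and $R$ are single points in arity one. We denote the points of $L(1)$ and $R(1)$ by $\mathbf 1$.

A *maximal interval* is an interval $[x,y]$ with $x$ minimal and $y$ maximal. Let $C(S)$ be the simplicial set of flags for which $o(U)$ is defined. It has one component for each maximal interval. That component is contractible, since $\{x,y\}$ is the least chain in it.

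Hence a morphism $f$ from $\mathcal O_P$ to a set operad $Q$ is the same as an equivariant labelling of maximal intervals by elements $f[x,y]\in Q(S)$ such that
$$f[x,y]=f[\varphi_zx,\varphi_zz]\cdot\big(f[\psi_{z,T}z,\psi_{z,T}y]\big)_{T\in a(z)}\qquad(x<z<y).\tag{6}$$
Equivalently, the maximal intervals and the relations (6) present the set operad $\pi_0\mathcal O_P$.

## 4. The order complexes are bar constructions

Consider three bisimplicial sets, with the following $(m,k)$-simplices.

- $N(S)$: multichains $z_0\le\dots\le z_m$ in $P(S)$. This is constant in $k$.
- $\tilde N(S)$: pairs $(z_0\le\dots\le z_m;\,U)$, where $U$ is a $k$-flag and all $z_i$ lie in $U_0$.
- $N^B(S)$: elements $(r|w_1|\cdots|w_m|l)$ of $(R_k\circ\mathcal O_k^{\circ m}\circ L_k)(S)$. The faces in the $m$-direction compose adjacent layers.

In all three, a simplex has an underlying chain of partitions $\pi_0\le\dots\le\pi_m$.

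Let $E$ be any of the three. Define $\check X(E)$ by collapsing in $|E|$ the simplices with $\pi_0\neq\hat0$. Define $\hat X(E)$ by collapsing those with $\pi_m\ne\hat1$, and $X(E)$ by collapsing both. Collapsing the empty set adds a base point.

For $E=N$ these are the spaces of the introduction. For $E=N^B$, since $L(1)$ and $R(1)$ are points, they are
$$B=B(I,\mathcal O,I),\qquad\check B=B(I,\mathcal O,L),\qquad\hat B=B(R,\mathcal O,I).$$

There are maps $N\xleftarrow{\,e\,}\tilde N\xrightarrow{\,g\,}N^B$ that preserve chains of partitions. The map $e$ forgets $U$, and
$$g(z;U)=\big(r(U[\bot,z_0])\,\big|\,o(U[z_0,z_1])\,\big|\cdots\big|\,o(U[z_{m-1},z_m])\,\big|\,l(U[z_m,\top])\big).$$
The map $g$ commutes with faces in the $m$-direction by (4). It commutes with degeneracies because the pieces $U[z,z]_T$ have arity one. It clearly commutes with the operators in the $k$-direction.

**Proposition 4.1.** *The maps $e$ and $g$ induce $\mathfrak S_S$-equivariant homotopy equivalences on each of $X$, $\check X$ and $\hat X$.*

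*Proof.* We use the realization lemma: a map of bisimplicial sets is a weak equivalence if it is one for each fixed value of one of the two degrees.

For $e$, fix $m$. The fibre over $z_0\le\dots\le z_m$ is the nerve of the poset of chains containing all the $z_i$. This poset has a least element, so the fibre is contractible.

For $g$, fix $k$, and let $Y$ stand for $X$, $\check X$ or $\hat X$. Arity one is trivial, so let $|S|\ge2$. The source of $g$ is
$$\bigvee_UY(U_0),$$
where $U$ runs over the $k$-flags for which $o(U)$, $l(U)$ or $r(U)$, respectively, is defined.

By Lemma 3.1, an element $\tau$ of $\mathcal O_k(S)$, $L_k(S)$ or $R_k(S)$ is a tree labelled by elementary generators. Let $V(\tau)$ be the set of its vertices labelled by operad generators, ordered away from the root. Let $J(\tau)$ be the lattice of order ideals of $V(\tau)$.

By freeness, factorizations of $\tau$ into layers correspond to multichains in $J(\tau)$. All vertices in $V(\tau)$ have arity at least two. So an operad layer leaves the partition unchanged exactly when it leaves the ideal unchanged. The target of $g$ is therefore
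$$\bigvee_\tau Y(J(\tau)).$$

Let $J$ be a poset with bounds $0<1$. The complexes $|J|$, $|J\setminus 0|$ and $|J\setminus1|$ are cones, so $\check X(J)$ and $\hat X(J)$ are contractible. If $J\setminus\{0,1\}$ has a least element, then $|J\setminus0|\cup|J\setminus1|$ is contractible, and hence so is $X(J)$. This last condition holds for a chain with at least three elements. It also holds for $J(\tau)$ when $\tau\in\mathcal O_k(S)$ has at least two vertices: the least nonempty ideal consists of the root.

So on both sides, all summands are contractible except those indexed by elementary generators. The latter are circles for $Y=X$ and zero-spheres otherwise, and $g$ identifies them. Their wedge includes into each side by a weak equivalence. Hence $g$ is a weak equivalence.

The same arguments apply to the fixed points of any subgroup $H\le\mathfrak S_S$. Indeed, $H$ fixes an invariant chain pointwise. For an invariant tree, it fixes the empty ideal, the full ideal and the root. The equivariant Whitehead theorem finishes the proof. ∎

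This proves Theorem A(1).

## 5. Comparison of the operadic structures

We use the model $\Delta^m=\{0\le t_1\le\dots\le t_m\le\infty\}$, with $t_0=0$ and $t_{m+1}=\infty$. Its $i$-th face is $t_i=t_{i+1}$. Points of $|E|$ are written $(\sigma;t)$. The coordinate in the $k$-direction is carried along unchanged and omitted. All our spaces are compact. So a point of a smash product tends to the base point as soon as one of its factors does.

### 5.1. Cutting at a common height

An $m$-simplex $\sigma$ of $E(S)$ can be cut at a vertex $p$. This gives a $p$-simplex $\sigma^{\le p}$ of $E(\pi_p)$ and $(m-p)$-simplices $\sigma_T^{\ge p}$ of $E(T)$, for $T\in\pi_p$.

- In $N$, apply $\varphi_{z_p}$ to $z_0,\dots,z_p$ and $\psi_{z_p,T}$ to $z_p,\dots,z_m$.
- In $\tilde N$, do the same, and use the flags $U[\bot,z_p]$ and $U[z_p,\top]_T$.
- In $N^B$, take $(r|w_1|\cdots|w_p|\mathbf 1)$ and the part over $T$ of $(\mathbf 1|w_{p+1}|\cdots|w_m|l)$.

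The map $e$ commutes with cuts, and so does $g$ by (2). Cuts have two further properties.

- **(C1)** They commute with the operators in the $k$-direction. They commute with deleting or repeating vertices, as long as the vertex at which we cut is kept.
- **(C2)** If $\pi_p=\pi_{p+1}$, then $\sigma^{\le p+1}=s_p\sigma^{\le p}$ and $\sigma^{\ge p}_T=s_0\sigma_T^{\ge p+1}$.

Property (C1) follows from the definitions. Property (C2) is Lemma 2.1(b) for $N$ and $\tilde N$. For $N^B$ it holds because $w_{p+1}$ then consists of units.

For $\pi\in\Pi(S)$ we define
$$\delta_\pi:|E(S)|_+\longrightarrow\hat X(E(\pi))\wedge\bigwedge_{T\in\pi}\check X(E(T)).$$
If $\pi$ is not among the partitions of $\sigma$, send $(\sigma;t)$ to the base point. Otherwise let $p$ be the first index with $\pi_p=\pi$, and put
$$\delta_\pi(\sigma;t)=(\sigma^{\le p};t_1,\dots,t_p)\wedge\bigwedge_T(\sigma_T^{\ge p};\,t_{p+1}-t_p,\dots,t_m-t_p).$$
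For $t_p=\infty$ the value is the base point.

This is continuous on each simplex. Indeed, as $t_p\to\infty$ the first factor tends to a face whose last partition is $\pi_{p-1}/\pi\neq\hat1$, and that face is collapsed.

By (C1), the formula respects degeneracies and all faces other than $d_p$. On the face $t_p=t_{p+1}$ there are three cases.

- If $p=m$, then $t_p=\infty$ and $\pi$ does not occur in $d_p\sigma$. Both values are the base point.
- If $\pi_{p+1}\ne\pi$, then again $\pi$ does not occur in $d_p\sigma$. Some block $T$ is split at time $t_{p+1}-t_p=0$, so its factor is the base point.
- If $\pi_{p+1}=\pi$, the two values agree by (C1) and (C2).

So $\delta_\pi$ is well defined, and it commutes with $e$ and $g$.

If $\pi_0\neq\hat0$, the lower cut does not start at $\hat0$. If $\pi_m\ne\hat1$, some upper cut does not end at $\hat1$. Omitting $E$ from the notation, $\delta_\pi$ therefore induces
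$$\begin{aligned}X(S)&\to X(\pi)\wedge\textstyle\bigwedge_TX(T),\\ \check X(S)&\to X(\pi)\wedge\textstyle\bigwedge_T\check X(T),\\ \hat X(S)&\to\hat X(\pi)\wedge\textstyle\bigwedge_TX(T).\end{aligned}\tag{7}$$

**Lemma 5.1.** *For $E=N$, the maps (7) and the cross product induce the operations (1).*

*Proof.* The homeomorphism $|\prod_TP(T)|\cong\prod_T|P(T)|$ identifies the upper factors of $\delta_\pi$ with the single point
$$\big(\psi_{x_p}(x_p,\dots,x_m);\,t_{p+1}-t_p,\dots,t_m-t_p\big).$$
With this target, $\delta_\pi$ is cellular.

The map $t\mapsto(t_1,\dots,t_p;\,t_{p+1}-t_p,\dots,t_m-t_p)$ is a homeomorphism from the interior of $\Delta^m$ to that of $\Delta^p\times\Delta^{m-p}$, with Jacobian $1$. The coordinate orientation of $\Delta^m$ differs from the simplicial one by $(-1)^m$, and these signs cancel. So on cellular chains $\delta_\pi$ is
$$(x_0<\dots<x_m)\longmapsto\varphi_{x_p}(x_0,\dots,x_p)\otimes\psi_{x_p}(x_p,\dots,x_m).$$
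This is dual to the first term of (1). In each later term, the argument of $\alpha$ has a repeated element by Lemma 2.1(b), so that term vanishes. ∎

### 5.2. Ungrafting trees

We recall the description of bar constructions by trees [Ch, §§4 and 7]. A point $(r|w_1|\cdots|w_m|l;\,t)$ of $|N^B(S)|$ is a tree with three kinds of vertices:

- a *root* at height $0$, labelled by $r\in|R|$;
- *inner vertices* at the heights $t_i$, labelled by the non-unit components of $w_i$ in $|\mathcal O|$;
- *top vertices* at height $\infty$, labelled by the components of $l$ in $|L|$.

Edges whose ends have equal height are contracted by composing labels. Each point has a unique normal form, in which heights strictly increase along edges. It is the base point of $\check B$ if the root has arity greater than one. It is the base point of $\hat B$ if some top vertex has arity greater than one.

Name each edge by the subset of $S$ above it. Distinct edges have distinct names. Define
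$$\Delta_\pi:|N^B(S)|_+\longrightarrow\hat B(\pi)\wedge\bigwedge_{T\in\pi}\check B(T)$$
as follows. If some block of $\pi$ does not name an edge, the value is the base point. Otherwise cut these edges, and let $u_T$ be the height of the lower end of the edge $T$. The lower piece keeps its heights and receives top vertices $\mathbf 1$. The piece above $T$ has its heights lowered by $u_T$ and receives the root $\mathbf 1$.

This map is continuous. Contractions of uncut edges take place inside the pieces. If the edge $T$ shrinks at a finite height, an inner vertex of the upper piece tends to height $0$, so that piece tends to the base point. If $u_T\to\infty$, the lower piece tends to the base point.

The map $\Delta_\pi$ induces maps of the three forms (7). They are equivariant, and the relevant trivial cuts are identities. They are also strictly coassociative. Cutting along $\pi\le\pi'$ in either order gives the base point unless all blocks of both partitions name edges. When they do, both orders give the same pieces, each translated so that its root is at height $0$.

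Thus $B$ is a cooperad, $\check B$ is a left comodule and $\hat B$ is a right comodule. These are Ching's structures: the substitution $t\mapsto1-e^{-t}$ turns our translations into his rescalings.

**Lemma 5.2.** *For $E=N^B$, the maps $\delta_\pi$ and $\Delta_\pi$ are homotopic in each of the three cases (7).*

*Proof.* For $0\le c<\infty$, let $\mathrm{sh}_c$ replace each coordinate $t_i$ by $\max(t_i-c,0)$. It commutes with faces and degeneracies and maps each simplex to itself. So it acts on $B$ and $\check B$, continuously in $c$.

Let $b$ be a point of $\hat B(\pi)$ or $B(\pi)$ other than the base point. Let $u_T(b)<\infty$ be the height of the vertex just below the top vertex $T$, and put $u(b)=\max_Tu_T(b)$. These functions are continuous. For $s\in[0,1]$ define
$$\Theta_s\Big(b\wedge\bigwedge_Tb_T\Big)=b\wedge\bigwedge_T\mathrm{sh}_{s(u(b)-u_T(b))}(b_T).$$
The first factor is unchanged, so this extends continuously over the base point. We have $\Theta_0=\mathrm{id}$.

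We claim that $\Theta_1\Delta_\pi=\delta_\pi$. Represent a tree in normal form by the simplex whose coordinates $t_1<\dots<t_m$ are the heights of its inner vertices. Then $\pi_i$ consists of the edges that cross the levels between $t_i$ and $t_{i+1}$.

So $\pi$ equals some $\pi_p$ exactly when all its blocks name edges and all these edges have their upper ends strictly above $u=\max_Tu_T$. If this fails, both maps give the base point. If it holds, then $t_p=u$. Both maps then keep the lower piece and lower every upper piece by $u$. ∎

Proposition 4.1 and Lemmas 5.1 and 5.2 prove Theorem A(2).

### 5.3. Proof of Theorem A(3) and (4)

The composition and action maps of $|\mathcal O|$, $|L|$ and $|R|$ are realizations of simplicial maps. They are therefore cellular for the product cell structures.

This gives $B$, $\check B$ and $\hat B$ finite CW structures. An open cell is specified by a tree shape and an open cell for each label. Its remaining coordinates are the lengths, in $(0,\infty)$, of the edges below the inner vertices. The characteristic map is defined on the product of the closed label cells with the polytope of weakly increasing heights. On the boundary of that polytope the number of inner vertices drops. The total dimension of the labels does not increase, so the boundary lands in a lower skeleton.

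In these coordinates, $\Delta_\pi$ sends each open cell either to the base point or identically onto a product of open cells. Reduced cellular cochains take smash products of finite complexes to tensor products, compatibly with associativity and symmetry. Hence
$$\mathcal A_P=\tilde C^\bullet_{\rm cell}(B;\Bbbk)$$
is a strict dg operad, and the cellular cochains of $\check B$ and $\hat B$ are strict left and right modules over it.

Composition is grafting of labelled trees. So, as graded objects, $\mathcal A_P$ is the free operad on $C^\bullet(\mathcal O)$ in arities at least two, raised by one degree. The modules are $\mathcal A_P\circ C^\bullet(L)$ and $C^\bullet(R)\circ\mathcal A_P$.

The cellular boundary has two kinds of terms. The first is the boundary of a label. The second comes from a facet of the polytope of heights, and composes two adjacent inner labels or applies a module action. This is the bar differential, with each length coordinate playing the role of a suspension. So $\mathcal A_P=\Omega\,C^\bullet(\mathcal O)$. By part (2), the cohomology of the three objects is the operad and modules of [DD].

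The map to the terminal operad, $\mathcal O\to\mathrm{Com}$, induces a cellular map of cooperads $B\to B(I,\mathrm{Com},I)=X(\Pi)$. On cochains it gives $\Lambda^{-1}L_\infty=\Omega(\Bbbk\mathrm{Com}^\vee)\to\mathcal A_P$. This lifts $a^*$, because $e$ and $g$ preserve chains of partitions. This proves (3).

For (4), apply the lax symmetric monoidal functor $\mathrm{Map}(-,\mathbb S)$ to $B$, $\check B$ and $\hat B$, as in [Ch]. The dual of $B(I,\mathrm{Com},I)$ is the spectral Lie operad. The complexes are finite, so the homology of their duals in degree $-i$ is their reduced cohomology in degree $i$. ∎

## 6. Realizing set operads

### 6.1. The homotopy type of $\mathcal O_P(S)$

Let $|S|\ge2$. Let $\bar N(S)$ be the disjoint union of the nerves of the open maximal intervals of $P(S)$. Its $m$-simplices are the sequences $x<z_0\le\dots\le z_m<y$ with $x$ minimal and $y$ maximal.

For a set operad $Q$, let $M_Q(S)$ be the simplicial set of proper factorizations. Its $m$-simplices are the elements of $Q^{\circ(m+2)}(S)$ whose $m+1$ intermediate partitions all differ from $\hat0$ and $\hat1$. Faces compose adjacent layers. For the simplicial operad $\mathcal O$, the same definition gives a bisimplicial set $M_{\mathcal O}(S)$.

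A morphism $f:\mathcal O_P\to Q$ induces a map $\bar f:\bar N(S)\to M_Q(S)$. It applies $f$ to
$$\big(o(U[x,z_0])\,\big|\,o(U[z_0,z_1])\,\big|\cdots\big|\,o(U[z_m,y])\big),\tag{8}$$
where $U$ is any flag with $U_0$ containing $x$, $y$ and the $z_i$. Such flags form a connected simplicial set, so the choice does not matter.

**Proposition 6.1.** *Suppose that $f$ is a weak equivalence in arities less than $|S|$. Then $\mathcal O_P(S)$ is weakly equivalent to the homotopy pushout of*
$$\{\text{maximal intervals of }P(S)\}\longleftarrow\bar N(S)\xrightarrow{\ \bar f\ }M_Q(S).$$
*If $\bar f$ is a weak equivalence, then so is $o:C(S)\to\mathcal O_P(S)$.*

*Proof.* Let $\partial C\subset C(S)$ consist of the flags with $|U_0|\ge3$. Let $D\subset\mathcal O(S)$ consist of the composites along partitions other than $\hat0$ and $\hat1$. Both are simplicial subsets, and $o(\partial C)\subset D$ by (3). By Lemma 3.1, $o$ is a bijection between their complements in each degree. Hence
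$$\mathcal O(S)=C(S)\cup_{\partial C}D,$$
and this is a homotopy pushout.

Let $\tilde M$ be the bisimplicial set of pairs $(z_0\le\dots\le z_m;U)$ with $U\in C(S)$ and each $z_i$ a non-extreme element of $U_0$. Formula (8) gives the middle arrow of a commutative diagram
$$\begin{array}{ccccc}\partial C&\longleftarrow&\tilde M&\longrightarrow&\bar N(S)\\ \downarrow&&\downarrow&&\downarrow\\ D&\longleftarrow&M_{\mathcal O}(S)&\longrightarrow&M_Q(S).\end{array}$$

All four horizontal maps are weak equivalences, by the realization lemma.

- Upper left: for fixed $k$, the fibres are nerves of nonempty chains.
- Lower left: for fixed $k$, the fibre over $\tau$ is the nerve of $J(\tau)\setminus\{\varnothing,V(\tau)\}$, which has a least element.
- Upper right: for fixed $m$, the fibres are nerves of posets of chains with a least element.
- Lower right: for fixed $m$, the map is a coproduct of products of components of $f$ in arities less than $|S|$.

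The top row lies over the set of maximal intervals, to which $C(S)$ is weakly equivalent. Both claims follow. ∎

**Corollary 6.2.** *Suppose that for every $S$ with $|S|\ge 2$, the map $\bar f$ is a weak equivalence and $[x,y]\mapsto f[x,y]$ is a bijection onto $Q(S)$. Then $f$ is a weak equivalence, and $h^\bullet(P)\cong H^\bullet\Omega(\Bbbk Q^\vee)$ as operads.*

*Proof.* The composite $C(S)\to\mathcal O_P(S)\to Q(S)$ is a weak equivalence. So the first claim follows from Proposition 6.1 by induction on $|S|$. The map of cooperads $B(I,\mathcal O_P,I)\to B(I,Q,I)$ is then a weak equivalence, by the realization lemma. Now take cellular cochains as in §5.3. ∎

For partitions decorated by a left-basic or right-basic operad $Q$, label each maximal interval by its decoration. The injectivity hypothesis makes $\bar f$ an isomorphism, so $\mathcal O_P\simeq Q$. Thus Theorem A specializes to the cobar descriptions of $h^\bullet(P)$ in [Fr, Va, DD].

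### 6.2. Proof of Theorem B

For a general $Q$, the factorizations of an operation form a category that need not be a poset. We replace its proper part by a barycentric subdivision.

A *word* on $S$ is an element $w=(w_1|\cdots|w_m)\in Q^{\circ m}(S)$, with partitions $\hat0=\pi_0\le\dots\le\pi_m=\hat1$. Its product is $\gamma(w)\in Q(S)$. It is *reduced* if its partitions are distinct. Deleting the layers that consist of units gives the reduction $\mathrm{red}(w)$.

The *cuts* of a reduced word are $\pi_0,\dots,\pi_{m-1}$. For a set $K$ of cuts containing $\hat0$, let $w_K$ be obtained by composing the layers at all other cuts.

**The posets.** For $|S|\ge2$, the poset $P_Q(S)$ consists of the reduced words, together with one symbol $q^+$ for each $q\in Q(S)$. The order is given by $w_K\le w$ and $w<\gamma(w)^+$. In arity one, $P_Q$ is the point $1^+$.

Let $a(w)$ be the largest cut of $w$, and let $a(q^+)=\hat1$. This map is weakly monotone, which is what the axioms require. The minimal elements are the words of length one, and the maximal elements are the $q^+$. So (P1) holds, and $P_Q(S)$ is a disjoint union of bounded posets, one for each $q\in Q(S)$.

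**The structure maps.** At $q^+$ they are prescribed by (P3). Let $w=(w_1|\cdots|w_m)$ be a reduced word with $a(w)=\pi$. Put $w^-=(w_1|\cdots|w_{m-1})$. This is a reduced word on the set $\pi$; for $m=1$ it is empty, with product $1$.

For a word $v\ge w$ and $T\in\pi$, let $v^T$ be the part over $T$ of the layers of $v$ above the cut $\pi$. Its product is the component $w_{m,T}$ of $w_m$. Define
$$\varphi_w(w_K)=\begin{cases}\gamma(w^-)^+&\text{if }\pi\in K,\\ (w^-)_K&\text{otherwise,}\end{cases}\qquad \psi_{w,T}(v)=\begin{cases}(w_{m,T})^+&\text{if }a(v)|_T=\hat1,\\ \mathrm{red}(v^T)&\text{otherwise.}\end{cases}$$
The first case of $\psi$ includes $v=\gamma(w)^+$.

These maps are equivariant. They are monotone, because each first case applies on an upper set, and restriction and reduction preserve coarsening. In the second case of $\psi$, the last layer of $v^T$ is nontrivial, so $a(\mathrm{red}(v^T))=a(v)|_T$. Axioms (P2) and (P3) follow.

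We check (P4) for $x\le y$, with $\pi=a(x)$ and $\pi'=a(y)$.

*First identity.* If $y$ is maximal, it follows from (P3). Let $y$ be a word.

If $\pi=\pi'$, then $\varphi_yx$ is maximal, so $\varphi_{\varphi_yx}$ is an inclusion. Also $x^-$ is a coarsening of $y^-$, so $\varphi_x=\varphi_y$ below $x$.

If $\pi<\pi'$, then $\varphi_yx$ is a word with $(\varphi_yx)^-=x^-$, and $\varphi_y(x_K)=(\varphi_yx)_K$. The identity follows from the formula for $\varphi$.

*Second identity.* Evaluate at $v\ge y$. We may assume $|T'|\ge2$, since otherwise the target is a point. Then $x$, $y$ and $\psi_{x,T}y$ are words. The last layers of $y$ and $\psi_{x,T}y$ have the same component $q'$ at $T'$.

If $a(v)|_{T'}$ is discrete, both sides equal $(q')^+$. Otherwise $v$ and $\psi_{x,T}v$ are words. Both sides are then the reduction of the part over $T'$ of the layers of $v$ above $\pi'$.

*Third identity.* Evaluate at $v\in[x,y]$. By (P3), we may assume that $y$ is a word and that $\pi'|_T$ has at least two blocks. Let $u$ be the part over $T$ of the layers of $y$ between $\pi$ and $\pi'$.

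The last layer of $\varphi_yx$ has component $\gamma(u)$ at $T$. If $\pi'|_T$ is not discrete, then $(\psi_{x,T}y)^-=\mathrm{red}(u)$. If it is discrete, then $\psi_{x,T}y=\gamma(u)^+$. So both sides lie in the component of $\gamma(u)$.

If $a(v)|_T=\pi'|_T$, both sides are maximal by (P2), so both equal $\gamma(u)^+$. Otherwise $\varphi_yv$ and $\psi_{x,T}v$ are words. Both sides are then obtained from $u$ by composing at the cuts of $y$ that are not cuts of $v$, and reducing.

So $P_Q$ is an operadic poset species.

**The equivalence.** Label the component of $q$ by $q$. Condition (6) at a word $w$ reads $\gamma(w)=\gamma(w^-)\cdot w_m$, which holds. We obtain a morphism $f:\mathcal O_{P_Q}\to Q$ that is bijective on maximal intervals.

The nondegenerate simplices of $M_Q(S)$ are the reduced words of length at least two. The vertices of such a simplex have distinct partitions, so its closed cell is embedded. The simplicial set $\bar N(S)$ is the nerve of the poset of these simplices under the face relation. It is therefore the barycentric subdivision of $M_Q(S)$.

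The check of the third identity shows that $\xi_{x,y,T}$ lands in the component of $\gamma(u)$. It follows that $\bar f$ sends a chain of words $z_0\le\dots\le z_m$ to the factorization obtained from $z_m$ by keeping the cuts $a(z_0)\le\dots\le a(z_m)$. This is the last-vertex map. It is homotopic, linearly in each simplex, to the canonical homeomorphism $|\bar N(S)|\to|M_Q(S)|$. Corollary 6.2 now proves Theorem B. ∎

## 7. Which Koszul operads occur

From now on $\Bbbk$ is a field of characteristic zero. We use three standard facts about the algebraic bar construction $\mathrm{Bar}$ [LV, Chapters 6–7; Fr].

- It preserves quasi-isomorphisms of reduced dg operads.
- The unit $\mathcal C\to\mathrm{Bar}\,\Omega\,\mathcal C$ is a quasi-isomorphism for every reduced dg cooperad $\mathcal C$.
- An operad $\mathcal R$ in finite-dimensional vector spaces is binary quadratic and Koszul if and only if its bar homology is concentrated on binary trees. In that case $H\,\mathrm{Bar}(\Lambda^{-1}\mathcal R)\cong(\mathcal R^!)^\vee$ and $H\,\Omega((\mathcal R^!)^\vee)\cong\Lambda^{-1}\mathcal R$.

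By the second fact, for every $P$ there is an isomorphism of cooperads
$$H^\bullet\,\mathrm{Bar}(\mathcal A_P)\cong H^\bullet(\mathcal O_P;\Bbbk).\tag{9}$$

**Proof of Theorem C.** (1) The dg operad $\Lambda\mathcal A_P$ has cohomology only in degree zero. Its elements of negative degree and its cocycles of degree zero form a dg suboperad. This suboperad maps by quasi-isomorphisms to both $\Lambda\mathcal A_P$ and $\Lambda h^\bullet(P)$. So $\mathcal A_P$ is formal, and (9) computes the bar homology of $h^\bullet(P)$.

In $\mathrm{Bar}(h^\bullet(P))(n)$, a tree with $r$ vertices has degree $n-1-r$. So the binary trees form exactly the part of degree zero. The third fact gives the criterion for Koszulness. It also identifies the Koszul dual with $H^0(\mathcal O_P;\Bbbk)^\vee=\Bbbk[\pi_0\mathcal O_P]$.

(2) Necessity follows from (1). Conversely, suppose $\mathcal R^!\cong\Bbbk Q$. Then $Q$ is reduced and finite in each arity. Theorem B and the third fact give
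$$h^\bullet(P_Q)\cong H\,\Omega((\mathcal R^!)^\vee)\cong\Lambda^{-1}\mathcal R.\qquad∎$$

**Example 7.1 (Lie-admissible algebras).** The Lie-admissible operad is Koszul [MR]. Its dual is the linearization of a set operad $Q$ [La3], so it occurs. Here $|Q(2)|=2$ and $|Q(3)|=1$. No set operad with these cardinalities is left-basic or right-basic, so the realization results of [Va] and [DD] do not apply.

**Example 7.2 (Poisson algebras).** The Poisson operad receives a map from $\mathrm{Lie}$, and it is Koszul and self-dual [LV, §13.3]. Nevertheless it does not occur.

Suppose it equals $\Bbbk Q$. The group $\mathfrak S_2$ acts nontrivially in arity two, so it swaps the two elements of $Q(2)$. One of them is $\mu(x,y)=\alpha\,xy+\beta[x,y]$ with $\alpha\beta\ne0$. Then
$$\mu(\mu(x,y),z)=\alpha^2xyz+\alpha\beta\big([x,y]z+[x,z]y+[y,z]x\big)+\beta^2[[x,y],z].$$
The formula for $\mu(x,\mu(y,z))$ is the same, with last term $\beta^2[x,[y,z]]$. The middle term determines the order of the variables, and the last term then determines the bracketing. So $Q(3)$ has at least $12$ elements. But the Poisson operad has dimension $6$ in arity three.

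**Example 7.3 (metabelian Lie algebras).** Let $\mathrm{NS}\subset\Pi$ consist of the partitions with at most one non-singleton block. Then $\Lambda h^\bullet(\mathrm{NS})$ is the metabelian Lie operad [DD, Theorem 5.4].

Since $\mathrm{NS}=\Pi$ in arities at most three, $\mathcal O_{\rm NS}\to\mathrm{Com}$ is a weak equivalence in those arities. By Proposition 6.1, $\mathcal O_{\rm NS}(4)$ is equivalent to the proper part of $\Pi(4)$ modulo the proper part of $\mathrm{NS}(4)$. What remains are the three vertices $ab|cd$, each with two edges. So
$$\mathcal O_{\rm NS}(4)\simeq S^1\vee S^1\vee S^1.$$
By Theorem C(1), its first cohomology is the bar homology on trees with two vertices. The three circles thus account for the three relations $[[a,b],[c,d]]=0$.

## 8. The lift is not determined by cohomology

**Proposition 8.1.** *There are operadic poset species $P$ and $P'$ with the same underlying poset species over $\Pi$, and with the same operad and modules in cohomology, such that $\mathcal A_P$ and $\mathcal A_{P'}$ are not connected by quasi-isomorphisms of reduced dg operads.*

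*Proof.* For $i\in S$, put $\pi_i=\{\{i\},S\setminus i\}$. Define $P(S)$ as a disjoint union of bounded posets, with bijections acting through the indices in $S$.

- For $|S|=2$, take two chains $A_0,A_1$ with two elements each.
- For $|S|=3$, take three-element chains $A_{c,j}$, for $c\in\{0,1\}$ and $j\in S$. The middle element $z$ lies over $\pi_j$. Both $\varphi_z$ and $\psi_{z,S\setminus j}$ map onto $A_c$.
- For $|S|=4$, take one diamond $x<z_0,z_1<y$ for each ordered pair $(i,j)$ of distinct elements of $S$. Both $z_c$ lie over $\pi_i$. The map $\varphi_{z_c}$ goes onto $A_c$, and $\psi_{z_c,S\setminus i}$ goes onto the two ends of $A_{c,j}$.
- For $|S|\ge5$, take a two-element chain.

Define $P'$ in the same way, except that in arity four $z_1$ also uses $A_0$ and $A_{0,j}$. No two distinct non-extreme elements are comparable, so (P4) follows from (P3) in both cases.

In both cases $h^\bullet$ vanishes in arity three. Every partition other than $\hat0,\hat1$ that underlies an element is a partition of a three-element set or has a block of size three. So all nontrivial compositions vanish. Both modules vanish in arities at least two, since all components are bounded. The structures in cohomology therefore coincide.

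Now use the presentation (6). The free set operad on two commutative binary operations has $15\cdot2^3=120$ elements in arity four. For $P'$, the relations only express the generators of arities three and four as composites. So $|\pi_0\mathcal O_{P'}(4)|=120$.

For $P$, each of the twelve diamonds also identifies a comb labelled entirely by $A_0$ with the same comb labelled entirely by $A_1$. These twelve pairs are disjoint, so $|\pi_0\mathcal O_P(4)|=108$. By (9), $\mathcal A_P$ and $\mathcal A_{P'}$ have different bar homology. ∎
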